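\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bS}{{\bf S}}
\newcommand{\SU}{{\bf SU}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\Isom}{{\bf Isom}}
\newcommand{\Aut}{{\bf Aut}}
\newcommand{\Trd}{{\rm Trd}}
\newcommand{\Nrd}{{\rm Nrd}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Zero-cycles on homogeneous varieties of type $\mathrm E_6$]{On zero-cycles of degree one on projective homogeneous varieties of type $\mathrm E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over an arbitrary field, a projective homogeneous variety under a group of type $\mathrm E_6$ that has a zero-cycle of degree one has a rational point, unless it is the $21$-dimensional variety of an outer form. This exception cannot be removed: we construct an anisotropic group of type $^2\mathrm E_6$ over $\mathbb Q(t)$ whose $21$-dimensional variety has points of degrees $2$ and $3$. As a corollary, the Tits index of a group of type $^1\mathrm E_6$ is unchanged by field extensions of degree prime to $6$.
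\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to answer, for groups of type $\mathrm E_6$, the following question: does a projective homogeneous variety with a zero-cycle of degree one have a rational point?

For quadrics the answer is yes, by Springer's theorem on extensions of odd degree \cite{Sp}. The general question goes back to Veisfeiler \cite{Ve}, and it is related to questions of Serre and Totaro on torsors (see \cite{To}, \cite{GH}). Florence \cite{Fl} found counterexamples among non-projective homogeneous spaces, and Parimala \cite{Pa} found a projective one, for a group of outer type $\mathrm A$. One must therefore treat each type separately. The question matters because Chow groups, motives and cohomological invariants are usually studied one prime at a time. For $\mathrm E_6$ these tools describe the Tits index over a $p$-special closure of the base field (see \cite{GPS}, \cite{DG}), and they leave open what happens over the base field itself.

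We number the Dynkin diagram as in Bourbaki, and write $X_\Theta$ for the variety of parabolic subgroups obtained by deleting the set of vertices $\Theta$. The answer was known to be positive for the variety of Borel subgroups, by the theorem of Garibaldi \cite{Ga1} and Chernousov \cite{Ch} on the kernel of the Rost invariant, and for $X_1$ and $X_6$ in inner type, by the theory of Albert algebras. The closest earlier result known to us is due to Geldhauser and Petrov \cite{GeP}, who proved a Springer theorem for $X_{1,2,6}$. This leaves $X_2$, $X_4$ and $X_{2,4}$ in both types, and $X_{1,6}$ in outer type. We prove the following.

\smallskip

\noindent
{\bf Theorem.} {\it {\rm (1)} Let $\bG$ be an absolutely simple group of type $\mathrm E_6$ over a field $K$, and assume that $X_\Theta$ has a zero-cycle of degree one. If $\bG$ is of inner type, or if $\Theta\neq\{2\}$, then $X_\Theta(K)\neq\emptyset$.

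{\rm (2)} There is an anisotropic group of type $^2\mathrm E_6$ over $\mathbb Q(t)$ for which $X_2$ has a point over a quadratic extension and a point over a cubic extension.}

\smallskip

Thus the answer is negative for exactly one pair consisting of a type of group and a type of variety. As far as we know, (2) is the first counterexample for an exceptional group. Its Tits algebra is nontrivial. We do not decide whether $X_2$ can also fail for an outer form with trivial Tits algebra.

Our starting point is the method by which Alsaody, Chernousov and Pianzola \cite{ACP} proved that the structure group of an Albert algebra is $R$-trivial. They pass to the stabilizer of a cubic subfield $L$, which is the product of a torus and a group of type $\mathrm D_4$. They then use that $L$ and one more element generate a $9$-dimensional subalgebra, where the problem becomes associative and from which solutions extend to the whole algebra. We apply this to forms of the group instead of its elements. In inner type, the group is a twist by the torus attached to $L$, and isotropy amounts to the existence of a suitable $9$-dimensional subalgebra through $L$. Because isomorphisms extend from such subalgebras, a degree reduction in the manner of Springer can be iterated, although one of the equations involved is cubic. In outer type, we deform the $9$-dimensional algebras along a rational path inside $L$.

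Two other debts should be recorded. The dimension count in Lemma \ref{necessary} resembles one used by Chernousov, Lourdeaux and Pianzola \cite{CLP}. The main theorem of that preprint is close to our Proposition \ref{descent}, but we do not use it. The use of a unitary involution over a field of Laurent series in (2) comes from Parimala's example.

\subsection*{Convention} The theorem is reduced to characteristic zero in Section \ref{charp}. Until then $K$ has characteristic zero, and $\bG$ is a simply connected group of type $\mathrm E_6$ over $K$. If $\bG$ is of outer type, $E=K(\sqrt\alpha)$ is the quadratic extension over which it becomes inner. We identify a Pfister form with its symbol in Galois cohomology.

\section{Preliminaries}

\subsection{Tits Indices}\label{indices}
Let $\Delta(\bG)$ be the set of distinguished vertices of $\bG$. Then $X_\Theta(K)\ne\emptyset$ if and only if $\Theta\subset\Delta(\bG)$. We call \emph{the Tits algebra} of $\bG$ the division algebra $D$ attached to a $27$-dimensional representation. Its centre is $K$ or $E$, its degree is a power of $3$, and it is well defined up to passing to the opposite algebra. By \cite{Ti1} and \cite{Ti2}, if $\bG$ is isotropic and not quasi-split, then $\Delta(\bG)$ is one of
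\[
\begin{array}{ll}
\{1,6\},\ \{2,4\} &\text{in inner type},\\
\{2\},\ \{1,6\},\ \{1,2,6\},\ \{2,4\} &\text{in outer type}.
\end{array}
\]
If $1\in\Delta(\bG)$, then $D$ is trivial. If $\Delta(\bG)=\{2,4\}$, then $D$ has degree $3$, and over the centre of $D$ the anisotropic kernel is $\SL(1,D)\times\SL(1,D)$.

We say that a variety \emph{has index prime to $6$} if it has a point over an extension of odd degree and a point over an extension of degree prime to $3$. This holds if there is a zero-cycle of degree one, and it is preserved by any extension of the base field.

\begin{lemma}\label{levi}
Let $\bG$ be of outer type, and let $F/K$ have odd degree.
\begin{enumerate}
\item If $2\in\Delta(\bG)$ and $4\in\Delta(\bG_F)$, then $4\in\Delta(\bG)$.
\item If $\bG$ is isotropic, $D$ is trivial and $1\in\Delta(\bG_F)$, then $1\in\Delta(\bG)$.
\item If $1\in\Delta(\bG)$ and $2\in\Delta(\bG_F)$, then $2\in\Delta(\bG)$.
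\end{enumerate}
\end{lemma}

\begin{proof}
If $2\in\Delta(\bG)$, the derived group of a Levi subgroup of type $\{2\}$ is $\SU(C,\tau)$, where $C$ has degree $6$ and is Brauer equivalent to $D$. The vertex $4$ is distinguished if and only if $\tau$ is hyperbolic, so (1) follows from \cite{BL}. In (2) we may assume that $2\in\Delta(\bG)$. Then $\tau$ is adjoint to a hermitian form over $E$, which is isotropic if and only if the vertex $1$ is distinguished, and Springer's theorem applies to its trace form.

In (3) the derived group of a Levi subgroup of type $\{1,6\}$ is of type $\mathrm D_4$. It acts on the centre of the unipotent radical by the $8$-dimensional representation attached to the vertex $2$. Hence it is ${\bf Spin}(q)$ for a quadratic form $q$ that is isotropic if and only if $2$ is distinguished, and Springer's theorem applies again.
\end{proof}

\subsection{Albert Algebras}\label{albert}
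We refer to \cite[Chap.~IX]{KMRT} for the following facts. An Albert algebra $A$ has a norm $N$, a trace $T$ and an adjoint $x\mapsto x^\sharp$. Its invariants are two Pfister forms $f_3(A)$, $f_5(A)$ and a class $g_3(A)\in H^3(K,\mu_3^{\otimes2})$. It is a division algebra if $g_3(A)\neq0$, and it is reduced otherwise. It is split if and only if $f_3(A)$ and $g_3(A)$ both vanish.

If $D$ is central simple of degree $3$, the first Tits construction $J(D,b)=D\oplus D\oplus D$ has $f_3=0$ and $g_3=[D]\cup(b)$. Every Albert algebra $A$ containing $D^+$ is of this form, with $D^+$ as its first component, and the group $\Aut(A/D^+)$ of automorphisms fixing $D^+$ pointwise is isomorphic to $\SL(1,D)$. A $9$-dimensional subalgebra of a division Albert algebra is either some $D^+$, or the algebra $\Sym(B,\sigma)$ of symmetric elements for an involution of the second kind.

The inner forms of $\mathrm E_6$ with trivial Tits algebra are the groups $\Isom(A)$ of isometries of the norm. The vertex $1$ of $\Isom(A)$ is distinguished if and only if $A$ is reduced, and $\Isom(A)$ is split if and only if $A$ is.

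\begin{theorem}\label{extension}
Let $A$ and $A'$ be division Albert algebras with the same invariants $f_3$ and $g_3$. Then any isomorphism between $9$-dimensional subalgebras of $A$ and $A'$ extends to an isomorphism $A\to A'$.
\end{theorem}

For subalgebras $D^+$ this follows from the theorem of Merkurjev and Suslin \cite{MS} that $[D]\cup(b)=0$ only if $b$ is a reduced norm. For $\Sym(B,\sigma)$, Parimala, Sridharan and Thakur \cite{PST} proved that $A\simeq A'$, and one concludes by the Skolem--Noether theorem \cite[40.15]{KMRT}.

\subsection{The Rost Invariant and Torsors over the Affine Line}\label{rost}
We write $r$ for the Rost invariant \cite{GMS}. For $\bG$ it is killed by $12$, it is preserved by automorphisms, and it has trivial kernel if $\bG$ is quasi-split (\cite{Ga1}, \cite{Ch}). If $\bH_0,\bH_1,\bH_2\subset\bG$ are commuting simple subgroups attached to root subsystems, then the invariant of the image of $(\xi_i)\in\prod H^1(K,\bH_i)$ is $\sum r(\xi_i)$.

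\begin{lemma}\label{borel}
If the variety of Borel subgroups has index prime to $6$, then $\bG$ is quasi-split. The same holds if $D$ is trivial and $X_4$ has index prime to $6$.
\end{lemma}

\begin{proof}
By \S\ref{indices} the second case reduces to the first. There $D$ is split by an extension of degree prime to $3$, so it is trivial. Hence $\bG$ is the twist of a quasi-split group $\bG^q$ by some $\eta\in H^1(K,\bG^q)$. Over any field where $\bG$ is quasi-split, $\eta$ comes from the centre of $\bG^q$. It is then trivial, because the centre lies in a quasi-trivial torus. By corestriction $r(\eta)=0$, and so $\eta$ is trivial.
\end{proof}

We will also use the following consequence of Harder's patching lemma \cite[4.1.3]{Ha} and the theorem of Raghunathan and Ramanathan \cite{RR}.

\begin{theorem}\label{line}
Let $\xi\in H^1(K(t),\bG)$. Assume that for every closed point of $\mathbb A^1_K$, the image of $\xi$ over the completion of $K(t)$ comes from the valuation ring. Then $\xi$ comes from $H^1(K,\bG)$.
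\end{theorem}

\subsection{Unitary Groups in Degree $3$}\label{unitary}
Let $B$ be central simple of degree $3$ over $E$, with an $E/K$-involution $\tau$. By \cite[19.4]{KMRT}, the form $\Trd(x^2)$ on $\Sym(B,\tau)$ is isometric to
\begin{equation}\label{trace}
\langle1,1,1\rangle\perp\langle2\rangle\pf{\alpha}\langle-b,-c,bc\rangle
\end{equation}
for some $b,c\in K^\times$, and $\pi(\tau)=\pf{\alpha,b,c}$ depends only on $\SU(B,\tau)$. There is always an $E/K$-involution $\tau'$ of $B$ with $\pi(\tau')=0$ \cite[19.12]{KMRT}.

If $B$ is split, then $\tau$ is adjoint to a hermitian form $h$ similar to $\langle-b,-c,bc\rangle$, and we write $\pi(h)=\pi(\tau)$. The form $h$ is isotropic if and only if $\pi(h)=0$. The set $H^1(K,\SU(h))$ classifies the hermitian forms $h'$ of rank $3$ with the discriminant of $h$, and $h'\mapsto\pi(h')$ is a bijection from it onto the set of $3$-fold Pfister forms split by $E$. The Rost invariant of $h'$ is the Arason invariant of the difference of the trace forms \cite[\S31.B]{KMRT}, that is,
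\begin{equation}\label{rostSU}
r(h')=\pi(h')+\pi(h).
\end{equation}

In general, $H^1(K,\SU(B,\tau))$ consists of the pairs $(s,z)$, with $s$ symmetric and invertible and $\Nrd(s)=N_{E/K}(z)$, modulo $(s,z)\sim(us\tau(u),\Nrd(u)z)$ \cite[29.18]{KMRT}. Let $L\subset\Sym(B,\tau)$ be a cubic field. For $\lambda\in L^\times$ put
\[
\tau_\lambda={\rm Int}(\lambda)\circ\tau,\qquad \xi(\lambda)=(\Nrd(\lambda)\lambda,\ \Nrd(\lambda)^2).
\]
The twist of $\SU(B,\tau)$ by $\xi(\lambda)$ is $\SU(B,\tau_\lambda)$. The class $\xi(\lambda)$ depends only on $\lambda$ modulo $K^\times L^{\times2}$. It is trivial over $E$, since its second entry is a reduced norm.

\begin{lemma}\label{neighbour}
Let $\delta$ be the discriminant of $L$, and let $P$ be the orthogonal complement of $L$ in $\Sym(B,\tau)$. Then
\[
\pi(\tau_\lambda)\simeq\langle\delta,-\alpha\rangle\perp\varphi_\lambda,\qquad\text{where }\varphi_\lambda(v)=-\Trd(\lambda^\sharp v^\sharp),\ v\in P.
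\]
\end{lemma}

\begin{proof}
We have an orthogonal decomposition $\Sym(B,\tau_\lambda)=L\oplus\lambda P$. The trace form of $L$ is $\langle1,2,2\delta\rangle$. For $v\in P$ we have $\Trd(\lambda v)=0$, so $\Trd((\lambda v)^2)=-2\Trd((\lambda v)^\sharp)=2\varphi_\lambda(v)$. Compare this with \eqref{trace} for $\tau_\lambda$, and use $\langle1,1\rangle\simeq\langle2,2\rangle$. Witt cancellation gives $\langle\delta\rangle\perp\varphi_\lambda\simeq\langle1\rangle\perp\pf\alpha\langle-b,-c,bc\rangle$. Now add $\langle-\alpha\rangle$ to both sides.
\end{proof}

\section{Cubic Subfields and $9$-dimensional Subalgebras}

Let $L$ be a cubic subfield of an Albert algebra $A$, and let $V$ be its orthogonal complement. We recall the Springer decomposition \cite[\S38.A]{KMRT}. The rule $\ell v=-\ell\times v$, where $\times$ is the polarization of $\sharp$, makes $V$ an $8$-dimensional vector space over $L$. Write $v^\sharp=-Q(v)+\beta(v)$ with $Q(v)\in L$ and $\beta(v)\in V$. Then $Q$ is a nondegenerate quadratic form over $L$, and
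\begin{equation}\label{springer}
\begin{aligned}
(\ell+v)^\sharp&=(\ell^\sharp-Q(v))+(\beta(v)-\ell v),\\
N(\ell+v)&=N(\ell)-T(\ell Q(v))+N(v).
\end{aligned}
\end{equation}

In this section $A$ and $A'$ are division Albert algebras containing $L$, with the same invariants $f_3$ and $g_3$. Primes denote the objects attached to $A'$. An \emph{$L$-isomorphism} is an isomorphism that is the identity on $L$.

\begin{lemma}\label{common}
Suppose that $(v,v')\in V\oplus V'$ is nonzero, $Q(v)=Q'(v')$ and $N(v)=N'(v')$. Then there is an $L$-isomorphism $A\to A'$.
\end{lemma}

\begin{proof}
Put $q=Q(v)$ and $n=N(v)$. The norms are anisotropic, so $v$ and $v'$ are both nonzero. The vectors $v$ and $\beta(v)$ are independent over $L$. Indeed, if $\beta(v)=\ell v$, then $x=\ell+v$ satisfies $x^\sharp\in L$, so $N(x)x=x^{\sharp\sharp}\in L$, which is impossible. For $a,b\in L$ and $u=av+b\beta(v)$ we have
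\[
Q(u)=a^2q+abn+b^2q^\sharp,\qquad
\beta(u)=\big(nb^\sharp+(aq)\times b\big)v+(a^\sharp-qb^\sharp)\beta(v).
\]
These identities may be checked over $\overline K$. There $v=(x_1,x_2,x_3)$ is a triple of octonions, $Q(v)=(x_i\overline{x_i})_i$, $\beta(v)=(\overline{x_2x_3},\overline{x_3x_1},\overline{x_1x_2})$ and $n$ is the trace of $(x_1x_2)x_3$.

Together with \eqref{springer}, the identities show that $L\oplus Lv\oplus L\beta(v)$ is a $9$-dimensional subalgebra whose trace and adjoint are determined by $q$ and $n$. It is therefore $L$-isomorphic to the corresponding subalgebra of $A'$. We conclude by Theorem \ref{extension}.
\end{proof}

\begin{proposition}\label{descent}
Assume that $Q\perp-Q'$ is isotropic. If $A$ and $A'$ become $L$-isomorphic over an extension of degree prime to $3$, then they are $L$-isomorphic over $K$.
\end{proposition}

\begin{proof}
Let $F=K[t]/(p)$ be such an extension of least degree $m$, and suppose that $m>1$. Let $\phi:V_F\to V'_F$ be the map induced by an $L$-isomorphism. Consider the $L[t]$-module
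\[
\Lambda=\{(v,v')\in(V\oplus V')\otimes_KK[t]\ |\ v'\equiv\phi(v)\bmod p\}.
\]
For $w=(v,v')\in\Lambda$, both
\[
q(w)=Q(v)-Q'(v')\in L[t]\quad\text{and}\quad c(w)=N(v)-N'(v')\in K[t]
\]
are divisible by $p$. The elements of $\Lambda$ of degree at most $d$ form an $L$-space of dimension at least $16(d+1)-8m$.

We claim that $\Lambda$ contains some $w\ne0$ with $\deg w\le m/2$ and $q(w)=0$. Any element of degree less than $m/2$ satisfies $q(w)=0$, because $\deg q(w)<m$. If there is no such nonzero element, the dimension bound shows that $m$ is even, and that the coefficient of $t^{m/2}$ maps the elements of degree at most $m/2$ bijectively onto $V\oplus V'$. Choose $w$ with isotropic leading coefficient. Then again $\deg q(w)<m$, and the claim follows.

Take such a $w$ of least degree $d$. It is not divisible by a nonconstant polynomial in $K[t]$: that polynomial would be prime to $p$, so the quotient would lie in $\Lambda$. The leading coefficient of $w$ is a zero of $q$. If it were also a zero of $c$, Lemma \ref{common} would give $m=1$. Hence $c(w)$ has degree exactly $3d$, and $c(w)/p$ has degree $3d-m$. This number is prime to $3$ and at most $m/2$. Let $p_1$ be an irreducible factor of $c(w)/p$ of degree prime to $3$, and put $F_1=K[t]/(p_1)$. The algebras $A$ and $A'$ remain division algebras over $F_1$, and $w\bmod p_1$ is a nonzero common zero of $q$ and $c$. By Lemma \ref{common} they are $L$-isomorphic over $F_1$, contrary to the minimality of $m$.
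\end{proof}

\section{Groups of Inner Type}

\subsection{Reduction to $\mathrm D_4$}
Let $L$ be a cubic subfield of an Albert algebra $A$. As in \cite[\S6]{ACP}, consider the group $\bM=\Aut(A/L)$ of type $\mathrm D_4$ and the torus $\bS=R_{L/K}({\bf G}_m)$. The torus acts on $A$ by the norm similarities
\[
s\cdot(\ell+v)=N(s)s^{-2}\ell+sv,
\]
and it commutes with $\bM$. Put $\overline\bS=\bS/{\bf G}_m$. This is a subgroup of the adjoint group ${\bf Str}(A)/{\bf G}_m$, and $\overline\bS\cap\bM$ is the $2$-torsion subgroup of $\overline\bS$. The coboundary $\partial$ identifies $H^1(K,\overline\bS)$ with the relative Brauer group ${\rm Br}(L/K)$.

\begin{lemma}\label{reduction}
Let $\bG$ be of inner type with $D$ of degree $3$, and let $L\subset D$ be a cubic subfield. Assume that $\bG_L$ is split. Then there is an Albert algebra $A\supset L$ with $f_3(A)=0$ such that $\bG$ is the twist of $\Isom(A)$ by a cocycle $z\in Z^1(K,\overline\bS)$ with $\partial(z)=\pm[D]$.
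\end{lemma}

\begin{proof}
Embed $L$ in the split Albert algebra $A_0$, and write $\bG$ as the twist of $\Isom(A_0)$ by a cocycle $\xi$ in the adjoint group. Let $Y\subset\mathbb P(A_0)$ be the variety of elements with $y^\sharp=0$. The geometric points of $R_{L/K}(Y_L)$ are the triples $(y_1,y_2,y_3)$ of points of $Y$. Those with $T(y_1\times y_2,y_3)\ne0$ form one open orbit, because $\sum y_i$ can be moved to $1$, and the $y_i$ then form a frame of idempotents. The frame of $L\otimes\overline K$ is a $K$-point of this orbit, and its stabilizer is $\overline\bS\cdot\bM$.

Since $\bG_L$ is split, the twist of $R_{L/K}(Y_L)$ by $\xi$ is rational, so its open orbit has a $K$-point. We may therefore assume that $\xi$ takes values in $\overline\bS\cdot\bM$. The quotient of this group by $\bM$ is isomorphic to $\overline\bS$, in such a way that the projection restricts to the squaring map on $\overline\bS$. As $H^1(K,\overline\bS)$ is killed by $3$, there is $z\in Z^1(K,\overline\bS)$ with the same class as $\xi$ in the quotient. Then $z^{-1}\xi$ is cohomologous to a cocycle in $\bM$. Let $A\supset L$ be the twist of $A_0$ by that cocycle.

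Now $\bG$ is the twist of $\Isom(A)$ by $z$, and its Tits algebra has class $\pm\partial(z)$. Since $z$ is trivial over $L$, the algebra $A_L$ is split. As $[L:K]$ is odd, $f_3(A)=0$.
\end{proof}

\subsection{A Criterion for Isotropy}
We keep the notation of Lemma \ref{reduction}. Since $z$ centralizes $\bM$, the group $\bM$ is a $K$-subgroup of $\bG$.

\begin{lemma}\label{sufficient}
If the inclusion $L\subset A$ extends to an embedding of $D^+$, then $\bG$ is isotropic.
\end{lemma}

\begin{proof}
Write $A=J(D,b)$. The group $\SL(1,D)^3$ acts on $A$ by the isometries
\[
(x_0,x_1,x_2)\mapsto(g_1x_0g_2^{-1},\ g_2x_1g_3^{-1},\ g_3x_2g_1^{-1}).
\]
An element $s\in\bS$ of norm $1$ acts as the operator $U_{s^{-1}}$, that is, as $(s^{-1},s,1)$. Thus $\overline\bS$ acts on the first two factors through conjugation by $s^{-1}$ and by $s$, respectively. Twisting by $z$ turns these factors into the groups $\SL_1$ of two algebras whose classes are $[D]+\partial(z)$ and $[D]-\partial(z)$. One of the two is split.
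\end{proof}

A field is called \emph{$p$-special} if the degree of each of its finite extensions is a power of $p$.

\begin{lemma}\label{necessary}
Assume that $K$ is $3$-special, that $A$ is a division algebra and that $\bG$ is isotropic. Then the inclusion $L\subset A$ extends to an embedding of $D^+$.
\end{lemma}

\begin{proof}
Since $D$ is nontrivial, $\bG$ has a parabolic $K$-subgroup $\bP$ of type $\{2\}$. It has codimension $21$, so ${\bf R}=(\bM\cap\bP)^\circ$ has dimension at least $7$. The group $\bM$ is anisotropic because $A$ is a division algebra. Hence ${\bf R}$ is reductive and anisotropic, and it embeds in a Levi quotient of $\bP$, which has type $\mathrm A_5$. As its rank is at most $4$, it is not a torus.

Over a $3$-special field, an anisotropic absolutely simple group of rank at most $4$ has type $^1\mathrm A_2$, $\mathrm D_4$ or $\mathrm F_4$. The last two do not embed in $\mathrm A_5$, and a nontrivial Weil restriction of the first has rank at least $6$. We obtain a nontrivial homomorphism $\SL(1,D_1)\to{\bf R}$, where $D_1$ is a division algebra of degree $3$ over $K$.

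Over $\overline K$ the group $\bP$ stabilizes a $6$-dimensional subspace $U\subset A\otimes\overline K$, on which the derived Levi subgroup acts as $\SL_6$. So $\SL(1,D_1)$ acts nontrivially on $U$. The algebra ${\rm End}(U)$ descends to a central simple $K$-algebra $C$ of class $\pm[D]$. Choose a nontrivial irreducible constituent of $U$, and let $C_1$ be its Tits algebra. The corresponding isotypic component is defined by an idempotent of $C$. Hence $C$ is Brauer equivalent to $C_1\otimes C_2$, where the degree of $C_2$ is the multiplicity of the constituent. This multiplicity is at most $2$, so $C_2$ is split and $[C_1]=\pm[D]\ne0$. It follows that $D_1\simeq D$ or $D_1\simeq D^{\rm op}$, and that the centre of $\SL(1,D_1)$ acts nontrivially on $A$.

The space $V\otimes\overline K$ is the sum of three orthogonal $8$-dimensional representations of $\bM$, which the Galois group permutes transitively. The centre of $\SL(1,D_1)$ therefore acts nontrivially on each of them. The only self-dual $8$-dimensional representation of $\SL_3$ with this property is the sum of the standard representation, its dual and two trivial ones. So the fixed points of $\SL(1,D_1)$ in $A$ form a subalgebra $B\supset L$ of dimension $9$. Since $K$ has no quadratic extensions, $B=D_2^+$ for some $D_2$. The inclusion of $\SL(1,D_1)$ in $\Aut(A/B)\simeq\SL(1,D_2)$ is an equality, whence $B\simeq D^+$. By the classical Skolem--Noether theorem, this isomorphism can be chosen to be the identity on $L$.
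\end{proof}

\begin{theorem}\label{inner}
Let $\bG$ be of inner type. If $X_\Theta$ has index prime to $6$, then $X_\Theta(K)\ne\emptyset$.
\end{theorem}

\begin{proof}
We may assume that $\Theta$ is a single vertex. By \S\ref{indices} and Lemma \ref{borel}, it is enough to treat $X_1$ and $X_4$. In the case of $X_1$, the algebra $D$ is trivial, so $\bG=\Isom(A)$ for some $A$. The class $g_3(A)$ is killed by an extension of degree prime to $3$, so it vanishes and $A$ is reduced.

Consider $X_4$. The degree of $D$ is at most $3$, since this is so over an extension of degree prime to $3$. By Lemma \ref{borel} we may assume that it equals $3$. It then suffices to prove that $\bG$ is isotropic. Let $L\subset D$ be a cubic subfield. By Lemma \ref{borel} the group $\bG_L$ is split, so Lemma \ref{reduction} provides $A$ and $z$. If $A$ is split, then $\bM$ is quasi-split by \cite[Proposition 2.1]{ACP}, and we are done. Otherwise $A$ is a division algebra, as $f_3(A)=0$.

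Apply Lemma \ref{necessary} over the fixed field of a Sylow $3$-subgroup of the absolute Galois group. We obtain a finite extension $F/K$ of degree prime to $3$ such that $L_F\subset D_F^+\subset A_F$. In particular $g_3(A_F)\in[D]\cup(F^\times)$. By corestriction, $g_3(A)=[D]\cup(b)$ for some $b\in K^\times$.

Put $A'=J(D,b)\supset L$. It has the same invariants $f_3$ and $g_3$ as $A$. By Theorem \ref{extension}, the two algebras are $L$-isomorphic over $F$. The form $Q'$ is isotropic, since the adjoint of $(0,1,0)$ lies in the third component of $A'$. By Proposition \ref{descent}, $A$ and $A'$ are $L$-isomorphic over $K$. Lemma \ref{sufficient} now shows that $\bG$ is isotropic.
\end{proof}

\section{Reduction to $\mathrm F_4$}

We turn to outer forms, beginning with $X_{1,6}$. We will show that $\bG$ contains a subgroup of type $\mathrm F_4$, by embedding it in a group of type $\mathrm E_7$.

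\subsection{Groups of Type $\mathrm E_7$}
We recall some facts from \cite{Br} and \cite{Ga2}. A simply connected group $\widehat\bG$ of type $\mathrm E_7$ with trivial Tits algebra acts on a $56$-dimensional $K$-space $W$. The invariants are generated by a quartic form $q$. The stabilizer of a vector $w$ with $q(w)\neq0$ is simply connected of type $\mathrm E_6$.

If the vertex $7$ is distinguished, then $W=K\oplus A\oplus A\oplus K$ for an Albert algebra $A$, and up to a scalar
\[
q(a,x,y,b)=(ab-T(x,y))^2+4\big(aN(y)+bN(x)-T(x^\sharp,y^\sharp)\big).
\]
With this normalization, the stabilizer of $w$ is of inner type exactly over the fields containing $\sqrt{q(w)}$. The group $\widehat\bG$ contains $\Isom(A)$, acting naturally on $y$ and contragrediently on $x$. For each $u\in A$ it also contains the map
\begin{equation}\label{translation}
(a,x,y,b)\mapsto\big(a,\ x+au,\ y+x\times u+au^\sharp,\ b+T(y,u)+T(x,u^\sharp)+aN(u)\big).
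\end{equation}

By \cite{Ti1}, the possible sets of distinguished vertices of $\widehat\bG$ are $\emptyset$, $\{1\}$, $\{7\}$, $\{1,6,7\}$ and the whole diagram. In the case $\{1\}$ the anisotropic kernel is the spin group of a $12$-dimensional quadratic form, and $7$ becomes distinguished exactly where this form becomes isotropic. The next lemma may well be known; we include its short proof.

\begin{lemma}\label{E7}
If the vertex $7$ of $\widehat\bG$ is distinguished over an extension of odd degree, then it is distinguished over $K$.
\end{lemma}

\begin{proof}
By Springer's theorem and the above list, the vertex $7$ is distinguished over every extension of $K$ over which $\widehat\bG$ is isotropic. By Kempf's theorem \cite{Ke}, $\widehat\bG$ is isotropic over any field where $q$ has a nontrivial zero. Let $F=K[t]/(p)$ be an extension of least odd degree $m$ over which $\widehat\bG$ is isotropic, and suppose that $m>1$. Then $q$ vanishes on the $28$-dimensional subspace $W'\subset W_F$ given by $y=b=0$.

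The elements of $W\otimes K[t]$ of degree at most $(m-1)/2$ form a space of dimension $28(m+1)$. So some nonzero $w$ among them reduces modulo $p$ into $W'$. Choose it of least degree $d$; then its coordinates have no common factor. As $q$ is anisotropic over $K$, the polynomial $q(w)$ has degree $4d$. It is divisible by $p$, and the quotient has odd degree $4d-m\le m-2$. An irreducible factor of odd degree of this quotient yields a nontrivial zero of $q$ over a field of odd degree less than $m$. This is a contradiction.
\end{proof}

\subsection{The Variety $X_{1,6}$}
For an Albert algebra $A$, let $\bG(A,E)$ be the twist of $\Isom(A)$, along $E/K$, by the outer involution whose fixed group is $\Aut(A)$.

\begin{theorem}[Garibaldi and Petersson {\cite[Theorem 0.2]{GP}}]\label{GPthm}
The group $\bG(A,E)$ is isotropic if and only if $A$ is reduced and there is a $2$-fold Pfister form $\gamma$ with $\gamma\otimes f_3(A)\simeq f_5(A)$ such that $\gamma\otimes\pf\alpha$ is hyperbolic.
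\end{theorem}

Write $f_5(A)=f_3(A)\perp\psi$. The condition on $\gamma$ is equivalent to the isotropy of $\pf\alpha\perp\psi$. Indeed, if $\gamma$ exists, then the orthogonal sum of $\pf\alpha$ and the pure part of $\gamma$ is an isotropic Pfister neighbour, and it is a subform of $\pf\alpha\perp\psi$. Conversely, suppose that $\pf\alpha\perp\psi$ is isotropic. Then either $f_5(A)$ is hyperbolic and we take $\gamma$ hyperbolic, or $\psi$ represents $-\nu$ for a nonzero norm $\nu$ from $E$. In the second case $f_5(A)\simeq\pf{\nu,c}\otimes f_3(A)$ for some $c$, by \cite[X.1.10]{Lam}, and we take $\gamma=\pf{\nu,c}$.

\begin{theorem}\label{X16}
Let $\bG$ be of outer type. If $X_{1,6}$ has index prime to $6$, then $X_{1,6}(K)\ne\emptyset$.
\end{theorem}

\begin{proof}
The algebra $D$ is trivial, so $\bG$ is the twist of the quasi-split group $\bG^q$ by a class $\eta\in H^1(K,\bG^q)$. In the split group of type $\mathrm E_7$, consider the stabilizer of a vector $(1,0,y,0)$ with $N(y)=\alpha$. It contains a split group of type $\mathrm F_4$, so it is $\bG^q$. Twisting by $\eta$, we realize $\bG$ as the stabilizer of a vector $w$, with $q(w)\ne0$, in a group $\widehat\bG$ as above.

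Over an extension of odd degree, $\bG$ has a cocharacter of type $\omega_1^\vee+\omega_6^\vee$. This is a sum of two orthogonal coroots, so in $\mathrm E_7$ it has type $\omega_6^\vee$. Over that extension the vertex $6$ of $\widehat\bG$ is therefore distinguished, and hence so is the vertex $7$. By Lemma \ref{E7}, $W=K\oplus A\oplus A\oplus K$ for an Albert algebra $A$ over $K$.

The group $\widehat\bG(K)$ is Zariski dense, so we may assume that $w=(a,x,y,b)$ satisfies the open conditions $a\ne0$ and $N(ay-x^\sharp)\ne0$. These conditions are nonempty, since the geometric orbit of $w$ contains a vector $(1,0,y_0,0)$. Applying \eqref{translation} with $u=-x/a$, we may assume that $x=0$ and $N(y)\neq0$. Then $\bG$ contains the stabilizer of $y$ in $\Isom(A)$, which is $\Aut(A')$ for the isotope $A'$ of $A$ with identity element $y$. The normalizer of $\mathrm F_4$ in the automorphism group of $\mathrm E_6$ is $\mathrm F_4\times\mathbb Z/2$. Hence $\bG\simeq\bG(A',E)$.

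We now apply Theorem \ref{GPthm}. The group $\bG$ is isotropic over an extension of degree prime to $3$, so $g_3(A')=0$. (If that extension contains $E$, use \S\ref{albert} instead.) It is isotropic over an extension of odd degree, so $\pf\alpha\perp\psi$ is isotropic over $K$ by Springer's theorem. Thus $\bG$ is isotropic, and we conclude by Lemma \ref{levi}(2).
\end{proof}

\section{Subgroups of Type $3\mathrm A_2$}

Throughout this section $\bG$ is of outer type.

\subsection{Triples and Their Invariant}
A \emph{triple} in $\bG$ consists of three $K$-subgroups $\bH_0,\bH_1,\bH_2$ which, over $\overline K$, correspond to the three components of a root subsystem of type $3\mathrm A_2$. The automorphism group of the root system $\mathrm E_6$ is $W(\mathrm E_6)\times\{\pm1\}$. The elements of $W(\mathrm E_6)$ preserving each of the three components form the group $W(\mathrm A_2)^3$. Hence each $\bH_i$ is the special unitary group of an algebra of degree $3$ with centre $E$, and it has an invariant $\pi(\bH_i)$ as in \S\ref{unitary}.

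Twisting $\bG$ by classes $\xi_i\in H^1(K,\bH_i)$ gives a group with the same Tits algebra, in which the twists of the $\bH_i$ form a triple. If some $\bH_i$ is isotropic, then $\bG$ has a coroot defined over $K$, and so $2\in\Delta(\bG)$.

\begin{lemma}\label{triple}
If $4\in\Delta(\bG_E)$, then $\bG$ has a triple such that $\bH_0$ splits over $E$, and $\bH_1$ and $\bH_2$ are special unitary groups of the algebra of degree $3$ in the Brauer class of $D$.
\end{lemma}

\begin{proof}
The variety $X_{2,4}$ is rational over $E$. So there is a parabolic $E$-subgroup $\bP$ of type $\{2,4\}$ that is opposite to its Galois conjugate $\overline\bP$. The Levi subgroup ${\bf C}=\bP\cap\overline\bP$ is defined over $K$, and its derived group has type $2\mathrm A_2$. Its central torus ${\bf T}$ is split over $E$. The conjugation of $E/K$ sends the cocharacters $\omega_2^\vee,\omega_4^\vee$ of ${\bf T}$ to the cocharacters of the same types that are dominant for $\overline\bP$, and these are their negatives.

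On a maximal $K$-torus of ${\bf C}$, an element of the Galois group acts as $\varepsilon w$, where $\varepsilon=\pm1$ is its value under the character of $E/K$ and $w\in W(\mathrm E_6)$. By the above, $w$ fixes ${\bf T}$ pointwise, so it lies in the Weyl group of ${\bf C}$. Hence both factors $\bH_1,\bH_2$ of the derived group are defined over $K$. Let $\bH_0$ be the identity component of their centralizer. It is of type $\mathrm A_2$ with maximal torus ${\bf T}$. The description of the three groups over $E$ follows from \S\ref{indices}.
\end{proof}

\begin{lemma}\label{rho}
The class $\rho(\bG)=\pi(\bH_0)+\pi(\bH_1)+\pi(\bH_2)\in H^3(K,\mathbb Z/2)$ does not depend on the triple. It vanishes if $\bG$ becomes quasi-split over an extension of odd degree.
\end{lemma}

\begin{proof}
Restriction to extensions of odd degree is injective, so we may assume that $K$ is $2$-special. Then $\bH_i=\SU(h_i)$ for hermitian forms $h_i$. Twist $\bG$ so that all the $h_i$ become isotropic. The resulting group has rank at least $3$, so it is the quasi-split group $\bG^q$. By \S\ref{rost} and \eqref{rostSU}, $\bG$ is the twist of $\bG^q$ by a class $\eta\in H^1(K,\bG^q)$ with $r(\eta)=\sum\pi(\bH_i)$. The centre of $\bG^q$ has order $3$, so its Galois cohomology vanishes in positive degrees. Hence $\bG$ determines $\eta$ up to an automorphism of $\bG^q$, and so it determines $r(\eta)$. Both assertions follow.
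\end{proof}

\subsection{The Variety $X_4$}

\begin{theorem}\label{X4}
Let $\bG$ be of outer type. If $X_4$ has index prime to $6$, then $X_4(K)\ne\emptyset$.
\end{theorem}

\begin{proof}
By Theorem \ref{inner}, $4\in\Delta(\bG_E)$. By Lemma \ref{borel} we may assume that $D$ has degree $3$. By Lemma \ref{levi}(1) it is enough to find a $K$-point of $X_2$.

Lemma \ref{triple} gives a triple $\bH_0=\SU(h)$, $\bH_1=\SU(D,\tau_1)$, $\bH_2=\SU(D,\tau_2)$. Put $\pi_i=\pi(\bH_i)$. Write $\tau_2={\rm Int}(s)\circ\tau_1$ with $s\in\Sym(D,\tau_1)$, and let $L\subset\Sym(D,\tau_1)$ be a cubic field containing $s$. Both involutions fix $L$ pointwise. The Tits algebra of $\bG_L$ is trivial, so $\bG_L$ is quasi-split by Lemma \ref{borel}. By Lemma \ref{rho},
\begin{equation}\label{sum}
\pi_0=\pi_1+\pi_2.
\end{equation}
We will deform the triple, preserving this relation, until $\pi_0$ vanishes.

\smallskip
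\noindent{\it Step $1$: a path in $L$.}
By Lemma \ref{neighbour}, $\pi_i\simeq\langle\delta,-\alpha\rangle\perp\varphi_i$ for $i=1,2$, where $\varphi_i(v)=-\Trd(v^\sharp)$ on the complement $P_i$ of $L$ in $\Sym(D,\tau_i)$. By \eqref{sum} and the linkage theorem of Elman and Lam \cite[X.6.22]{Lam}, the forms $\pi_1$ and $\pi_2$ have a common $2$-fold Pfister factor. So $\pi_1\perp-\pi_2$ has Witt index at least $4$, and $\varphi_1\perp-\varphi_2$ is isotropic. Choose $v_i\in P_i$ with $\varphi_1(v_1)=\varphi_2(v_2)=c\ne0$.

Consider the ternary quadratic forms
\[
b_i:L\to K,\qquad b_i(\lambda)=-\Trd(\lambda^\sharp v_i^\sharp).
\]
We have $b_i(\lambda)={\rm Tr}_{L/K}(\lambda^\sharp q_i)$ for some $q_i\in L$, and $q_i\ne0$ because $b_i(1)=c$. Hence $b_i$ is nondegenerate. It vanishes on an idempotent of rank one of $L\otimes_KL$, so it is isotropic over $K$ by Springer's theorem. Choose an isotropic vector $\mu_i\in L$ whose product with $1$ under the polar form of $b_i$ equals $1$. Put
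\[
\lambda_i(t)=(1-t)+t\mu_i\in L(t)^\times.
\]
Then $b_1(\lambda_1(t))=b_2(\lambda_2(t))=c(1-t)^2+t(1-t)\ne0$.

Let $\pi_i(t)$, for $i=1,2$, be the invariant of the involution $(\tau_i)_{\lambda_i(t)}$ over $K(t)$. By Lemma \ref{neighbour} these two Pfister forms have a common $3$-dimensional subform, hence a common $2$-fold Pfister factor. Therefore
\[
\pi_0(t):=\pi_1(t)+\pi_2(t)
\]
is a symbol, and it is split by $E(t)$. Let $\xi_0\in H^1(K(t),\bH_0)$ be the class of the hermitian form $h(t)$ with invariant $\pi_0(t)$. For $i=1,2$ let $\xi_i=\xi(\lambda_i(t))\in H^1(K(t),\bH_i)$. Let $\xi\in H^1(K(t),\bG)$ be the image of $(\xi_0,\xi_1,\xi_2)$.

\smallskip
\noindent{\it Step $2$: the class $\xi$ is constant.}
We verify the hypothesis of Theorem \ref{line}. Let $F$ be the residue field of a closed point of $\mathbb A^1_K$, and let $F((\varpi))$ be the completion of $K(t)$ there. We distinguish three cases.

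If $F$ contains $E$, then all the $\xi_i$ are trivial over $F((\varpi))$, by \S\ref{unitary}.

Suppose that $E\otimes F$ is a field that splits $D$. Then $\bG_F$ is quasi-split by Lemma \ref{borel}. Over $F((\varpi))$, formulas \eqref{rostSU} and \eqref{sum} give
\[
r(\xi)=\sum_{i=0}^2(\pi_i(t)+\pi_i)=0,
\]
so $\xi$ is trivial there.

Finally, suppose that $D\otimes_KF$ is a division algebra. Then $L\otimes F$ is a field, so $\lambda_i(t)$ is the product of a power of $\varpi$ and a unit of $L\otimes F[[\varpi]]$. Hence $\xi_1$ and $\xi_2$ come from $F[[\varpi]]$, and $\pi_0(t)$ has zero residue. The discriminant of $h(t)$ is a unit. So either $h(t)$ has a diagonalization by units, or $h(t)\simeq\langle u_0,\varpi u_1,\varpi u_2\rangle$ with units $u_j$. In the second case the residue of $\pi_0(t)$ is $(\alpha,-\overline u_1\overline u_2)$, and its vanishing means that $\langle\varpi u_1,\varpi u_2\rangle$ is hyperbolic. In both cases $\xi_0$ comes from $F[[\varpi]]$.

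Thus $\xi$ comes from a class $\xi'\in H^1(K,\bG)$.

\smallskip
\noindent{\it Step $3$: the ends of the path.}
Over $K((t-1))$, the element $\lambda_i(t)$ is the product of $\mu_i$ and a square. Since $b_i(\mu_i)=0$, Lemma \ref{neighbour} shows that $\pi_1(t)$ and $\pi_2(t)$ are hyperbolic over this field. So $\pi_0(t)$ vanishes there, and $h(t)$ is isotropic. Therefore the twist $X_2'$ of $X_2$ by $\xi'$ has a point over $K((t-1))$. Being projective, it has a point over $K$.

Over $K((t))$, the elements $\lambda_i(t)$ are squares. So $\xi_1$ and $\xi_2$ are trivial there, and $\pi_0(t)=\pi_0$ by \eqref{sum}, which means that $\xi_0$ is trivial too. Hence $X_2\simeq X_2'$ over $K((t))$. It follows that $X_2$ has a point over $K((t))$, and so over $K$.
\end{proof}

\section{The End of the Proof}

\subsection{The Positive Part}\label{charp}
The following statement contains part (1) of the main theorem.

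\begin{theorem}\label{main}
Let $\bG$ be a group of type $\mathrm E_6$ over a field $K$ of any characteristic, and assume that $X_\Theta$ has index prime to $6$. If $\bG$ is of inner type, or if $\Theta\ne\{2\}$, then $X_\Theta(K)\ne\emptyset$.
\end{theorem}

\begin{proof}
Assume first that $K$ has characteristic zero. By Theorem \ref{inner} we may assume that $\bG$ is of outer type. If $\Theta$ contains $\{3,5\}$, we apply Lemma \ref{borel}. Otherwise Theorems \ref{X16} and \ref{X4} show that all vertices of $\Theta\setminus\{2\}$ are distinguished. Suppose that $2\in\Theta$. Then $\Theta$ also contains $4$ or $1$. In the first case $2\in\Delta(\bG)$ by \S\ref{indices}, and in the second case by Lemma \ref{levi}(3).

In positive characteristic, let $\mathcal O$ be a complete discrete valuation ring of characteristic zero with residue field $K$. The group $\bG$ lifts to a semisimple $\mathcal O$-group scheme, of inner type if $\bG$ is. The variety $X_\Theta$ lifts to its scheme $\mathcal X$ of parabolic subgroups of type $\Theta$, which is smooth and projective. Let $F/K$ be a finite extension. By lifting minimal polynomials in a tower of simple extensions, we find a complete discrete valuation ring that is free of rank $[F:K]$ over $\mathcal O$ and has residue field $F$. Points of $X_\Theta(F)$ lift to this ring by smoothness. So the generic fibre of $\mathcal X$ has index prime to $6$. It therefore has a rational point, which specializes to a point of $X_\Theta(K)$.
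\end{proof}

\subsection{The Counterexample}

\begin{theorem}\label{counter}
Let $k$ be a field of characteristic zero with a quadratic extension $E=k(\sqrt\alpha)$. Suppose that $c\in k^\times$ is not a norm from $E$, and that $D$ is a central division $E$-algebra of degree $3$ admitting an $E/k$-involution. Then there is a group $\bG$ of type $^2\mathrm E_6$ over $k(t)$ that is anisotropic, even over $k((t))$, and for which $X_2$ has points over extensions of degrees $2$ and $3$.
\end{theorem}

\begin{proof}
Choose an involution $\tau$ of $D$ with $\pi(\tau)=0$. The quasi-split group over $k$ attached to $E$ has a triple, by Lemma \ref{triple}. After twisting the group, we may assume that $\bH_1$ and $\bH_2$ are both isomorphic to $\SU(h_1)$ for one hermitian form $h_1$. The centre ${\bf Z}$ of the ambient group lies in $\bH_1\times\bH_2$, as the graph of an isomorphism between the centres of the two factors. The group $\SU(h_1)$ has a $k$-automorphism inverting its centre. So there is a $k$-isomorphism $\bH_1\to\bH_2$ whose graph contains ${\bf Z}$. Modulo ${\bf Z}$, this graph is a subgroup ${\bf PGU}(h_1)$ of the adjoint group that centralizes $\bH_0$.

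Twist by the class of $(D,\tau)$ in $H^1(k,{\bf PGU}(h_1))$, extend scalars to $k(t)$, and twist by a suitable class of $\bH_0$. We obtain a group $\bG$ with Tits algebra $D\otimes k(t)$ and with a triple
\[
\SU(h),\quad\SU(D,\tau),\quad\SU(D,\tau),\qquad\text{where }\pi(h)=\pf{\alpha,c,t}.
\]
In particular $\rho(\bG)=\pf{\alpha,c,t}$.

The first group of the triple splits over $E(t)$. Let $L\subset\Sym(D,\tau)$ be a cubic field. Over $L(t)$ the algebra $D$ splits, and since $\pi(\tau)=0$ the second group becomes isotropic. So $X_2$ has points over $E(t)$ and over $L(t)$.

Suppose that $\bG$ is isotropic over $K=k((t))$. Its Tits algebra is nontrivial over $K$, so $2\in\Delta(\bG_K)$. The derived group of a Levi subgroup of type $\{2\}$ is then the special unitary group of a hermitian form of rank $2$ over $D\otimes_kK$, and its centralizer contains $\SL_2$. A diagonalization of this form gives subgroups $\bH_i'=\SU(D\otimes K,\tau'_i)$ for $i=1,2$. Together with the identity component $\bH'_0$ of their centralizer, they form a triple. As $\bH'_0$ contains $\SL_2$, we have $\pi(\bH_0')=0$. By Lemma \ref{rho},
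\[
\pf{\alpha,c,t}=\pi(\tau'_1)+\pi(\tau'_2)\quad\text{in }H^3(K,\mathbb Z/2).
\]
Now $\tau'_i={\rm Int}(s_i)\circ\tau$ for some symmetric $s_i\in D((t))^\times$. Since $D$ is a division algebra, $s_i$ is the product of a power of $t$ and a unit of $D[[t]]$. So $\tau'_i$ is defined over $k[[t]]$, and $\pi(\tau'_i)$ has zero residue. But the residue of the left-hand side is $(\alpha,c)\ne0$. This is a contradiction.
\end{proof}

To obtain part (2) of the main theorem, take $k=\mathbb Q$ and $\alpha=c=-1$. Let $D$ be the division algebra over $\mathbb Q(\sqrt{-1})$ with local invariants $1/3$ and $-1/3$ at the two primes above $5$, and $0$ elsewhere. Its corestriction to $\mathbb Q$ is trivial, so it has an involution of the second kind \cite[3.1]{KMRT}.

\section{Applications}

\subsection{The Tits Index under Extensions of Degree Prime to $6$}

\begin{corollary}
Let $\bG$ be a group of type $\mathrm E_6$ over any field $K$, and let $F/K$ be a finite extension of degree prime to $6$. Then $\Delta(\bG_F)=\Delta(\bG)$, except possibly when $\bG$ is anisotropic of outer type and $\Delta(\bG_F)=\{2\}$.
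\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $\Theta=\Delta(\bG_F)$.
\end{proof}

\subsection{Torsors with a Zero-cycle of Degree One}
Serre asked whether a torsor with a zero-cycle of degree one is trivial. For quasi-split groups of type $\mathrm E_6$ this follows from \cite{Ga1} and \cite{Ch}. We can add the Tits indices $^1\mathrm E_{6,2}^{16}$ and $^2\mathrm E_{6,2}^{16''}$.

\begin{corollary}
Let $\bG$ be a simply connected or adjoint group of type $\mathrm E_6$ with $\Delta(\bG)=\{2,4\}$, over a field $K$ of characteristic different from $2$. Then every $\bG$-torsor with a zero-cycle of degree one is trivial.
\end{corollary}

\begin{proof}
The twist of $X_{2,4}$ by the torsor has a zero-cycle of degree one, so it has a rational point by Theorem \ref{main}. Hence the torsor comes from a class $\eta\in H^1(K,{\bf C})$, where ${\bf C}$ is a Levi subgroup of type $\{2,4\}$. Over any field the map $H^1(-,{\bf C})\to H^1(-,\bG)$ has trivial kernel, because the rational points of $\bG$ act transitively on those of $X_{2,4}$. So $\eta$ also has a zero-cycle of degree one. Bhaskhar \cite{Bh} proved that, in characteristic different from $2$, such a class is trivial for every connected reductive group whose Dynkin diagram has only components of types $\mathrm A$, $\mathrm B$ and $\mathrm C$. This applies to ${\bf C}$.
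\end{proof}

\end{document}
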